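\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{note}{Note}

\DeclareMathOperator{\sign}{sign}
\newcommand{\lm}{\lambda/\mu}
\newcommand{\la}{\lambda/\alpha}
\newcommand{\am}{\alpha/\mu}
\newcommand{\dd}{\mathbf{d}}

\begin{document}

\title{A short proof of the generalized sign-imbalance formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using two signed operators on partitions, we give a short proof of
Kim's generating function for the sign-imbalance of skew shapes, which
generalizes Stanley's sign-imbalance formula. The proof matches
addable dominoes with removable ones and applies the binomial theorem.
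It needs no insertion algorithm or growth diagram. As applications, we
obtain the formula for shapes of odd size and Kim's generating
function for the weighted sum of skew domino tableaux.
\end{abstract}

\maketitle

\section{Introduction}

The sign-imbalance $I_\lambda$ of a partition $\lambda$ is the number
of standard Young tableaux of shape $\lambda$ whose reading word is an
even permutation, minus the number whose reading word is odd. White
\cite{White} expressed it as a signed count of domino tableaux.
Stanley \cite{Stanley2005} conjectured that
\begin{equation}\label{eq:stanley}
\sum_{\lambda\vdash n}x^{v(\lambda)}y^{h(\lambda)}z^{d(\lambda)}I_\lambda
=(x+y)^{\lfloor n/2\rfloor},
\end{equation}
where $v$, $h$ and $d$ count the cells in even rows, in even columns,
and in both. The conjecture was settled by Lam \cite{Lam2004} and by
Sj\"ostrand \cite{Sjostrand}.

Kim \cite{Kim} considered the analogous sum $F_n^\alpha$ over the
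shapes obtained by adding $n$ cells to a fixed partition $\alpha$,
together with a sum $F_{-2n}^\alpha$ over those obtained by removing
$2n$ cells. He proved \cite[Theorem 4.9]{Kim} that
\begin{equation}\label{eq:kim}
\frac{\sum_{n\ge0}F_{2n}^\alpha\,t^n/n!}
{\sum_{n\ge0}F_{-2n}^\alpha\,(x^2y^2zt)^n/n!}=\exp\bigl((x+y)t\bigr).
\end{equation}
His proof constructs a skew domino Schensted correspondence from
growth diagrams, establishes its color-to-spin property, and follows
the cycle statistics of colored involutions through its symmetric
case. This gives a generating function for weighted sums
$W_{\pm n}^\alpha$ of domino tableaux
\cite[Theorem 3.11 and Corollary 3.12]{Kim}:
\begin{equation}\label{eq:kimq}
\frac{\sum_{n\ge0}W_n^\alpha\,t^n/n!}{\sum_{n\ge0}W_{-n}^\alpha\,t^n/n!}
=\exp\left((x+y\sqrt q)t+(1+q)\frac{t^2}2\right).
\end{equation}
Eq.~\eqref{eq:kim} then follows by converting spin to sign and making
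a complex substitution. We know of no other proof of
Eq.~\eqref{eq:kim} in the literature.

In this paper we prove Eq.~\eqref{eq:kim} directly from the definition
of the sign. Let $U$ and $D$ be operators that add and remove one cell
with suitable signs, and let $\psi$ be the linear functional
$\lambda\mapsto x^{v(\lambda)}y^{h(\lambda)}z^{d(\lambda)}$. We check
that
\begin{equation}\label{eq:two}
UD^2=D^2U\qquad\text{and}\qquad \psi U^2=\psi\,(x+y+x^2y^2z\,D^2).
\end{equation}
Eq.~\eqref{eq:kim} is then the binomial expansion of
$(x+y+x^2y^2z\,D^2)^n$. Both relations come from the fact that cells
can be added to row $i+1$ exactly when as many can be removed from
row $i$.

The method of up and down operators is due to Stanley
\cite{Stanley1988} and Fomin \cite{Fomin}, and signed operators appear
in \cite[Proposition 3.8]{Stanley2005}. The closest earlier work is
Lam's theory of signed differential posets \cite{LamSigned}. With
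other sign conventions, Lam proved $DU+UD=1$ by the argument we use in
Lemma~\ref{lem:comm}. He also derived, from a one-cell identity
obtained by pairing corners, an operator identity equivalent to the
case $x=y=z=1$ of Eq.~\eqref{eq:kim}. Lemma~\ref{lem:square} is the
two-cell case of the known reduction to domino tableaux
\cite{White,Lam2004,Kim}, and moving a domino to the next row or
column is one of the rules of domino insertion (see \cite{Lam2004}).
What we add is the second relation in Eq.~\eqref{eq:two}, which
carries all three variables. We also observe that Kim's deduction can
be reversed: the commutation relation behind Eq.~\eqref{eq:kimq}
follows from the signed one by interpolation. We do not reprove Kim's
correspondence itself, since neither identity needs it.

Section~\ref{sec:pre} contains the definitions. In
Section~\ref{sec:main} we prove Eq.~\eqref{eq:kim}, and then treat odd
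sizes and staircase partitions. In Section~\ref{sec:q}, which is not
needed for Eq.~\eqref{eq:kim}, we prove Eq.~\eqref{eq:kimq}. No proof
relies on a cited result.

\section{Preliminaries}\label{sec:pre}

\subsection{Skew shapes and weights}
A partition $\lambda$ is regarded as the set of \emph{cells} $(i,j)$
with $1\le j\le\lambda_i$, where $i$ is the row, counted from the top,
and $j$ is the column. The union and the intersection of two
partitions are partitions. For $\mu\subset\lambda$, we write
$\lm\vdash n$ if $\lambda$ has $n$ cells outside $\mu$. A
\emph{domino} consists of two adjacent cells, and is \emph{horizontal}
or \emph{vertical}. We say that cells can be added to or removed from
a partition if the result is a partition. For all $i,k\ge1$ we have
the following \emph{pairing rule}.
\begin{itemize}
\item[(P)] One can always add $k$ cells to row $1$. One can add $k$
cells to row $i+1$ if and only if one can remove $k$ cells from row
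$i$. The same holds for columns.
\end{itemize}
Indeed, both conditions on rows say that
$\lambda_i-\lambda_{i+1}\ge k$.

For a finite set $S$ of cells, $v(S)$, $h(S)$ and $d(S)$ are the
numbers of $(i,j)\in S$ with $i$ even, with $j$ even, and with both
even. The \emph{weight} of $S$ is
$$\psi(S)=x^{v(S)}y^{h(S)}z^{d(S)}.$$
It is the product of the weights of the cells of $S$. The four parity
classes of cells have weights $1$, $x$, $y$ and $xyz$, whose product
we denote by
$$w=x^2y^2z.$$

\subsection{Sign-imbalance of skew shapes}
A \emph{standard Young tableau (SYT)} of shape $\lm\vdash n$ is a way
of growing $\mu$ into $\lambda$ one cell at a time, the $k$-th cell
receiving the entry $k$. When $\mu=\emptyset$, its sign is that of the
word obtained by reading the rows from left to right, top row first.
In general, following \cite{Kim}, choose an SYT $T_0$ of shape $\mu$
and set $\sign(T)=\sign(T_0)\sign(T_0\diamond T)$, where
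$T_0\diamond T$ is the growth $T_0$ followed by the growth $T$.

A newly added cell holds the largest entry so far and ends its row. It
therefore creates one inversion for each cell already present in a
lower row. Thus
\begin{equation}\label{eq:sign}
\sign(T)=(-1)^{u_1+\cdots+u_n},
\end{equation}
where $u_k$ is the number of cells in lower rows, those of $\mu$
included, when the $k$-th cell of $T$ is added.

The \emph{sign-imbalance} $I_{\lm}$ is the sum of the signs of all
SYTs of shape $\lm$. For a partition $\alpha$ and $n\ge0$, put
\begin{align}
F_n^\alpha&=\sum_{\la\vdash n}\psi(\la)\,I_{\la},\notag\\
F_{-2n}^\alpha&=\sum_{\am\vdash 2n}\psi(\am)^{-1}\,(-1)^{v(\am)}I_{\am}.
\label{eq:neg}
\end{align}
Kim gives two expressions for $F_{-2n}^\alpha$, this one and one in
terms of spin. That they agree is verified in the remark in
Section~\ref{sec:q}.

\section{The generalized sign-imbalance formula}\label{sec:main}

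\subsection{Definition of the operators}
We work in the vector space whose basis is the set of all partitions,
over the field of complex rational functions in our variables. Let $u$
be the number of cells of a partition below row $i$. Give the move
that adds a cell to row $i$ the sign $(-1)^u$, and the move that
removes a cell from row $i$ the sign $(-1)^{u+i-1}$. Let $U\lambda$
(resp.\ $D\lambda$) be the signed sum of the partitions obtained from
$\lambda$ by adding (resp.\ removing) a cell. A removal differs in
sign from the opposite addition exactly when the row is even. So
Eq.~\eqref{eq:sign} gives
\begin{equation}\label{eq:powers}
U^n\alpha=\sum_{\la\vdash n}I_{\la}\,\lambda,\qquad
D^n\alpha=\sum_{\am\vdash n}(-1)^{v(\am)}I_{\am}\,\mu.
\end{equation}
Extending $\psi$ to a linear functional and writing composition as a
product, we get
\begin{equation}\label{eq:F}
\psi U^n\alpha=\psi(\alpha)F_n^\alpha,\qquad
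\psi D^{2n}\alpha=\psi(\alpha)F_{-2n}^\alpha.
\end{equation}

The signs obey the following \emph{exchange rule}.
\begin{itemize}
\item[(E)] If two moves in different rows can be made in either order,
then the two orders have opposite signs.
\end{itemize}
Indeed, the move in the lower row changes $u$ by one for the move in
the upper row, while the upper move does not change $u$ for the lower
one.

\subsection{The generating function}

\begin{lem}\label{lem:comm}
We have $DU+UD=1$. Consequently $U$ commutes with $D^2$.
\end{lem}
\begin{proof}
Expand $(DU+UD)\lambda$. A term $\mu\ne\lambda$ arises by adding a
cell to one row and removing a cell from another. Both orders are
possible, through $\lambda\cup\mu$ and $\lambda\cap\mu$, and they
cancel by (E). A cell that can be added to or removed from row $i$
contributes $(-1)^{i-1}$ to the coefficient of $\lambda$. By (P),
these contributions cancel in pairs, except for the $1$ from the cell
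added to row $1$. Finally,
$D^2U=D(1-UD)=(1-DU)D=UD^2$.
\end{proof}

\begin{lem}\label{lem:square}
The operator $U^2$ adds a domino, and $D^2$ removes a domino, in all
possible ways. A horizontal domino has coefficient $1$ in both. A
vertical domino in column $j$ has coefficient $(-1)^{j-1}$ in $U^2$
and $(-1)^j$ in $D^2$.
\end{lem}
\begin{proof}
Two added cells that do not form a domino lie in different rows and
can be added in either order, so they contribute $0$ by (E). The two
values of $u$ are equal for a horizontal domino. For a vertical domino
they differ by $j-1$, the number of cells to the left of its lower
cell. The claim for $D^2$ follows from Eq.~\eqref{eq:powers}, since
$v$ is even for a horizontal domino and is $1$ for a vertical one.
\end{proof}

\begin{lem}\label{lem:key}
We have $\psi U^2=\psi\,(x+y+wD^2)$.
\end{lem}
\begin{proof}
Apply both sides to $\lambda$ and divide by $\psi(\lambda)$. With the
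signs of Lemma~\ref{lem:square}, an addable domino $\dd$ contributes
$\pm\psi(\dd)$ to the left side, and a removable domino $\dd'$
contributes $\pm w/\psi(\dd')$ to the right side. The horizontal
domino added to row $1$ contributes $y$, and the vertical domino added
to column $1$ contributes $x$.

By (P), the other addable dominoes $\dd$ are matched with the
removable dominoes $\dd'$: horizontal in row $i+1$ with horizontal in
row $i$, and vertical in column $j+1$ with vertical in column $j$.
Matched dominoes have the same sign, namely $1$ or $(-1)^j$. Together
they have one cell in each parity class, so
$\psi(\dd)\psi(\dd')=w$. Hence their contributions are equal.
\end{proof}

We can now prove Kim's formula.

\begin{thm}\label{thm:main}
For every partition $\alpha$ and every $n\ge0$,
\begin{equation}\label{eq:main}
F_{2n}^\alpha=\sum_{j=0}^n\binom nj(x+y)^{n-j}(x^2y^2z)^jF_{-2j}^\alpha.
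\end{equation}
Equivalently, Eq.~\eqref{eq:kim} holds.
\end{thm}
\begin{proof}
Let $R=x+y+wD^2$. If $\psi U^{2n}=\psi R^n$, then
Lemmas~\ref{lem:comm} and~\ref{lem:key} give
$$\psi U^{2n+2}=\psi R^nU^2=\psi U^2R^n=\psi R^{n+1}.$$
So $\psi U^{2n}=\psi R^n$ for all $n\ge0$. Expand $R^n$ by the
binomial theorem, apply both sides to $\alpha$, and use
Eq.~\eqref{eq:F}. This gives Eq.~\eqref{eq:main}, which is the
equality of the coefficients of $t^n/n!$ in Eq.~\eqref{eq:kim} after
the denominator is cleared.
\end{proof}

\begin{example}
Let $\alpha=(3,1)$. By Lemma~\ref{lem:square}, $D^2\alpha=(1,1)$ and
$D^4\alpha=-\emptyset$. Since $\psi(\alpha)=xy$, we have
$F_{-2}^\alpha=y^{-1}$ and $F_{-4}^\alpha=-(xy)^{-1}$. Thus
$$F_{2n}^{(3,1)}=(x+y)^n+n\,x^2yz\,(x+y)^{n-1}
-\binom n2x^3y^3z^2(x+y)^{n-2}.$$
\end{example}

\subsection{Odd sizes and staircase partitions}
Because $U$ itself commutes with $R$, odd sizes need no further
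argument.

\begin{cor}\label{cor:odd}
For every partition $\alpha$ and every $n\ge0$,
$$F_{2n+1}^\alpha=\sum_{j=0}^n\binom nj(x+y)^{n-j}w^j
\sum_{\am\vdash2j}\psi(\am)^{-1}(-1)^{v(\am)}I_{\am}\,F_1^\mu.$$
\end{cor}
\begin{proof}
Apply $\psi U^{2n+1}=\psi R^nU=\psi UR^n$ to $\alpha$, and use
Eqs.~\eqref{eq:powers} and~\eqref{eq:F}.
\end{proof}

In particular we recover \cite[Theorem 4.13]{Kim}, whose odd case was
proved there with an additional sign-reversing involution. The case
$k=0$ is Eq.~\eqref{eq:stanley}.

\begin{cor}
Let $\delta_k=(k,k-1,\ldots,1)$ and $n\ge0$. Then
$F_{2n}^{\delta_k}=(x+y)^n$ and
$F_{2n+1}^{\delta_k}=(x+y)^nF_1^{\delta_k}$, where $F_1^{\delta_k}$
equals $1$, $x+y$, $xyz$ or $0$ according as $k\equiv0,1,2$ or
$3\pmod4$.
\end{cor}
\begin{proof}
No domino can be removed from $\delta_k$, so $D^2\delta_k=0$. Thus
only $j=0$ contributes in Theorem~\ref{thm:main} and
Corollary~\ref{cor:odd}. The addable cells are $(k+1-i,i+1)$ for
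$0\le i\le k$, with signs $(-1)^{\binom i2}$. The cells indexed by $i$
and $i+2$ have equal weights and opposite signs. After cancellation,
the indices left in the four cases are $\{0\}$, $\{0,1\}$, $\{1\}$ and
none, which gives the stated values.
\end{proof}

\section{The weighted sum of domino tableaux}\label{sec:q}

\subsection{Definition of the weighted sum}
A \emph{standard domino tableau (SDT)} of shape $\lm$ is a way of
growing $\mu$ into $\lambda$ one domino at a time. Write $s=\sqrt q$.
Let $f_2^{\lm}(q)$ be the sum of $s^m$ over these SDTs, where $m$ is
the number of vertical dominoes, that is, twice the \emph{spin}. The
sums in Eq.~\eqref{eq:kimq} are
\begin{align*}
W_n^\alpha&=\sum_{\la\vdash2n}x^{n-v(\la)}y^{n-h(\la)}f_2^{\la}(q),\\
W_{-n}^\alpha&=\sum_{\am\vdash2n}x^{v(\am)-n}y^{h(\am)-n}f_2^{\am}(q).
\end{align*}

\begin{remark}
Kim first defines $F_{-2n}^\alpha$ with $s^{n-h(\am)}f_2^{\am}(q)$,
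evaluated at $s=\sqrt{-1}$, in place of the factor
$(-1)^{v(\am)}I_{\am}$ in Eq.~\eqref{eq:neg}. In that expression a
horizontal domino contributes the factor $s^{1-1}=1$, and a vertical
domino $\dd$ in column $j$ contributes $s^{2-h(\dd)}=(-1)^j$. By
Lemma~\ref{lem:square}, the expression is the coefficient of $\mu$ in
$D^{2n}\alpha$. So the two definitions agree by Eq.~\eqref{eq:powers}.
\end{remark}

Let $H$ and $V$ be the operators that add a horizontal and a vertical
domino in all possible ways, without signs, and let $H^*$ and $V^*$ be
the operators that remove one. Set
$$A=H+sV,\qquad B=H^*+sV^*,\qquad
\phi(\lambda)=x^{\lfloor|\lambda|/2\rfloor-v(\lambda)}
y^{\lfloor|\lambda|/2\rfloor-h(\lambda)},$$
and extend $\phi$ linearly. By definition,
\begin{equation}\label{eq:W}
\phi A^n\alpha=\phi(\alpha)W_n^\alpha,\qquad
\phi B^n\alpha=\phi(\alpha)W_{-n}^\alpha.
\end{equation}

\subsection{From signs to spin}
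The next identity is a case of the Heisenberg relation of Kashiwara,
Miwa and Stern \cite{KMS}; see \cite{LamRibbon} for a combinatorial
treatment. We deduce it from Lemma~\ref{lem:comm}, which avoids any
analysis of overlapping dominoes.

\begin{lem}\label{lem:heis}
We have $BA-AB=1+s^2$.
\end{lem}
\begin{proof}
The matrix entries of both sides are polynomials in $s$ of degree at
most $2$. So it is enough to check $s=0$ and $s=\pm\sqrt{-1}$.

For $s=0$, expand $(H^*H-HH^*)\lambda$. A term $\mu\ne\lambda$ arises
once through $\lambda\cup\mu$ and once through $\lambda\cap\mu$, and
cancels. The coefficient of $\lambda$ is $1$ by (P).

For $s^2=-1$, define $Q\lambda=s^{h(\lambda)}\lambda$. A horizontal
domino has $h=1$, and a vertical domino in column $j$ has
$s^{\pm h}=(-1)^{j-1}$. Hence Lemma~\ref{lem:square} gives
$$Q^{-1}U^2Q=s^{-1}H+V=s^{-1}A,\qquad Q^{-1}D^2Q=sH^*-V^*=sB.$$
Thus $A$ and $B$ commute by Lemma~\ref{lem:comm}, as required.
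\end{proof}

\begin{lem}\label{lem:phi}
We have $\phi A=\phi\,(x+sy+B)$.
\end{lem}
\begin{proof}
Adding a horizontal domino multiplies $\phi$ by $x$ in an odd row and
by $x^{-1}$ in an even row. So adding one to row $i+1$ has the same
effect on $\phi$ as removing one from row $i$. By (P),
$\phi H=\phi\,(x+H^*)$. Exchanging rows and columns gives
$\phi V=\phi\,(y+V^*)$.
\end{proof}

The last step is the usual calculation for differential posets
\cite{Stanley1988}.

\begin{thm}
Eq.~\eqref{eq:kimq} holds for every partition $\alpha$.
\end{thm}
\begin{proof}
Put $c=x+sy$, $r=1+s^2$ and $g(t)=\exp(ct+rt^2/2)$. By
Lemma~\ref{lem:heis} and induction, $B^kA=AB^k+krB^{k-1}$ for $k\ge1$.
Thus $e^{tB}A=(A+rt)e^{tB}$ as formal power series in $t$. By
Lemma~\ref{lem:phi}, the series of functionals
$G(t)=g(t)\,\phi\,e^{tB}$ satisfies
$$G(t)A=g(t)\,\phi\,(A+rt)e^{tB}=g(t)\,\phi\,(c+rt+B)e^{tB}=G'(t).$$
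Since $G(0)=\phi$, the coefficient of $t^n/n!$ in $G(t)$ is
$\phi A^n$. Apply $G(t)$ to $\alpha$ and use Eq.~\eqref{eq:W}.
\end{proof}

\begin{note}
By the exponential formula, $g(t)$ enumerates colored involutions in
which unbarred and barred $1$-cycles have weights $x$ and $y\sqrt q$,
and unbarred and barred $2$-cycles have weights $1$ and $q$. Comparing
coefficients in Eq.~\eqref{eq:kimq} therefore gives the form stated in
\cite[Theorem 3.11]{Kim}.
\end{note}

\end{document}
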